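# The pentagonal crystal by restriction of scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph attached a crystal to the rank two Cartan matrix with off-diagonal entries $-2\cos(\pi/(2n+1))$, and proved that it is Kashiwara's $B(\infty)$ of type $A_{2n}$. We prove this in two short steps: take coefficients in the definition, then write the Chebyshev basis forwards and backwards. The proof works for every sequence of simple roots. We also give short, self-contained proofs of two companion results of Joseph: the inequalities defining the pentagonal crystal, here for every $n$, and the inflation theorem for triangles inscribed in a regular polygon.

## 1. Results and earlier work

Define Chebyshev polynomials by $P_{-1}=0$, $P_0=1$ and $XP_i=P_{i-1}+P_{i+1}$. Fix $n\ge1$ and put
$$M_n=\mathbb Z[X]/(P_n-P_{n-1}),\qquad g=\text{the class of }X,\qquad p_i=P_i(g).$$
Since $P_i$ is monic of degree $i$, the elements $p_0,\dots,p_{n-1}$ form a $\mathbb Z$-basis of $M_n$.

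This is the ring that Joseph [J] calls $\mathbb Z[g]$, with $g=2\cos(\pi/(2n+1))$. That real number is a root of $P_n-P_{n-1}$, because $P_i(2\cos\theta)=\sin((i+1)\theta)/\sin\theta$. Whenever the real values of $p_0,\dots,p_{n-1}$ are independent over $\mathbb Z$, evaluation identifies $M_n$ with the corresponding subring of $\mathbb R$. When they are dependent, as for $n=4$, one must work in $M_n$; compare [J, 3.5, 8.3, 9.4].

The main theorem of [J] is the following. The definitions are recalled in Section 2.

**Theorem 1** ([J, Theorem 7.7]). *Let $C=\begin{pmatrix}2&-g\\-g&2\end{pmatrix}$, with simple roots $\alpha,\beta$. Let $J$ be any sequence in $\{\alpha,\beta\}$ containing each root infinitely often. Then the crystal $B_J(\infty)$, defined over $M_n$ using the basis $p_0,\dots,p_{n-1}$, is isomorphic to $B(\infty)$ of type $A_{2n}$.*

### The previous proof

The only proof I know is Joseph's [J, 7.2–7.7]. He lifts a reduced word for the longest element of the dihedral group to a reduced word in $S_{2n+1}$, and studies the factorization and roots of the Chebyshev polynomials. He then computes successive differences of the Kashiwara functions in both crystals, equates them, and solves for the basis. This treats one particular $J$ [J, 1.16].

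For Coxeter groups, the unfolding of $I_2(2n+1)$ to $A_{2n}$ is classical; see Lusztig [L]. Restriction of scalars from a Chebyshev or fusion ring to $\mathbb Z$ is used for quivers by Duffield and Tumarkin [DT], and for reflection representations by Heng and Paris [HP]. We apply that idea directly to the crystal.

### What is new

The contribution lies in the proofs. No result of [J] is used.

1. **The main theorem (Section 3).** We observe that every crystal defined by Joseph's rule is the crystal of an integer matrix, defined by Kashiwara's ordinary rule. Theorem 1 then reduces to reading off that matrix. Of Joseph's computation only the Chebyshev recurrence remains. We need no reduced words, factorization of polynomials, difference equations or solving for a basis. The conclusion is also stronger: it holds for every $J$, and identifies the whole ambient crystal $B_J$.

2. **The inequalities (Section 4).** For $n=2$, Joseph describes $B_J(\infty)$ by eleven inequalities [J, 5.4], and gives samples of a long case check [J, 5.5–5.8]. We obtain the description for every $n$ from one identity about lattice paths. Type $A$ inequalities of this kind are known from Gleizer–Postnikov [GP] and Kanakubo–Nakashima [KN]. Our argument is a direct form of the method of Nakashima and Zelevinsky [NZ], with paths in place of the column tableaux of [KN].

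3. **The tiling theorem (Section 5).** Joseph proves [J, Theorem 8.14] by combining three different dissections [J, 8.8, 8.9, 8.13]. We use a single arrangement of lines, the deltoid tangents. Nischke and Danzer [ND] introduced it to construct such dissections for the $m$-gon with $m$ prime to $6$, and Escudero [E] developed it further. The arrangement and the sizes of its triangles come from that work. Our addition is a rounding argument that identifies all the pieces at once, for every $m$, every triangle and every inflation factor.

Sections 4 and 5 are not needed for Theorem 1.

## 2. Definitions

We recall the construction of [J, 3.2–3.8]. Let $M$ be a commutative ring with a finite $\mathbb Z$-basis $\mathcal P$. For $y\in M$ and $p\in\mathcal P$, let $y_p\in\mathbb Z$ be the coefficient of $p$ in $y$.

Let $I$ be a finite set, whose elements are called simple roots. Let $C=(c_{\alpha\beta})_{\alpha,\beta\in I}$ be a matrix over $M$ with $c_{\alpha\alpha}=2$. Fix a sequence $J=(\gamma_1,\gamma_2,\dots)$ in $I$ containing each element infinitely often.

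The set $B_J$ consists of the finitely supported sequences $x=(x_1,x_2,\dots)$ of elements of $M$ with nonnegative coefficients. The weight and the *Kashiwara functions* are
$$\operatorname{wt}x=-\sum_t x_t\gamma_t\in\bigoplus_{\alpha\in I}M\alpha,\qquad r^t(x)=x_t+\sum_{s>t}c_{\gamma_t\gamma_s}x_s\in M.\tag{1}$$
For each *colour* $(\alpha,p)\in I\times\mathcal P$, put
$$\varepsilon_{\alpha,p}(x)=\max\{r^t(x)_p:\gamma_t=\alpha\}.$$
This is nonnegative, because $r^t(x)=0$ for large $t$. The crystal operators are as follows.

- The operator $f_{\alpha,p}$ adds $p$ to $x_t$ at the first $t$ attaining the maximum.
- The operator $e_{\alpha,p}$ subtracts $p$ from $x_t$ at the last such $t$. Its value is the null element if $\varepsilon_{\alpha,p}(x)=0$, or if a coefficient would become negative.

Let $b_\infty=(0,0,\dots)$. The crystal $B_J(\infty)$ is the subset generated from $b_\infty$ by the operators $f_{\alpha,p}$.

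We call the case $M=\mathbb Z$, $\mathcal P=\{1\}$ the *ordinary* construction. For a symmetrizable generalized Cartan matrix, the ordinary $B_J(\infty)$ is Kashiwara's $B(\infty)$, for every $J$ [K, §2.2]. As in [J, 3.7], this is what "$B(\infty)$ of type $A_{2n}$" means.

## 3. Proof of the main theorem

Define an integer matrix $\widetilde C$, indexed by the colours, by
$$\widetilde c_{(\alpha,p),(\beta,q)}=(c_{\alpha\beta}\,q)_p.$$
This is just $C$ regarded as a $\mathbb Z$-linear endomorphism of $M^I$. Identify its simple root $(\alpha,p)$ with $p\alpha$. Form $\widetilde J$ from $J$ by replacing each term $\alpha$ with a block listing the colours $(\alpha,p)$, $p\in\mathcal P$, in any order.

**Lemma 2.** *Replacing each $x_t$ by its list of coefficients is an isomorphism from $B_J$ to the ordinary crystal $B_{\widetilde J}$ of $\widetilde C$. It carries $B_J(\infty)$ onto $B_{\widetilde J}(\infty)$.*

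*Proof.* The map is a bijection preserving weights and $b_\infty$. Taking the coefficient of $p$ in (1) gives
$$r^t(x)_p=(x_t)_p+\sum_{s>t}\sum_{q\in\mathcal P}\widetilde c_{(\gamma_t,p),(\gamma_s,q)}\,(x_s)_q.$$
This is the ordinary Kashiwara function at position $p$ of block $t$. Indeed, the only omitted terms come from later positions in the same block, and they vanish because $(2q)_p=0$ for $q\ne p$. So for each colour the two constructions maximize the same sequence of integers, and their operators change the same coordinate. ∎

*Proof of Theorem 1.* By Lemma 2, it suffices to show that $\widetilde C$ has type $A_{2n}$. Write the basis forwards and then backwards:
$$(q_0,q_1,\dots,q_{2n+1})=(0,\;p_0,\dots,p_{n-1},\;p_{n-1},\dots,p_0,\;0).$$
The Chebyshev recurrence and the relation $p_n=p_{n-1}$ say that
$$gq_l=q_{l-1}+q_{l+1}\qquad(1\le l\le 2n).\tag{2}$$
Each basis element occurs once in an odd position and once in an even position. We may therefore number the colours $1,\dots,2n$, with $k$ standing for $(\alpha,q_k)$ if $k$ is odd and for $(\beta,q_k)$ if $k$ is even.

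If $k$ and $l$ have the same parity, then $\widetilde c_{kl}=2\delta_{kl}$. Otherwise $\widetilde c_{kl}$ is the coefficient of $q_k$ in $-gq_l$, which by (2) is $-\delta_{k,l-1}-\delta_{k,l+1}$. This is the Cartan matrix of type $A_{2n}$. ∎

For the pentagon the list is $(0,1,g,g,1,0)$, and the Dynkin diagram is
$$\alpha\;\text{—}\;g\beta\;\text{—}\;g\alpha\;\text{—}\;\beta.$$

**Consequences.** Put $\alpha_k=q_k\alpha$ for odd $k$, and $\alpha_k=q_k\beta$ for even $k$. As in [J, 7.8], the standard properties of $B(\infty)$ now transfer. In particular, $B_J(\infty)$ is independent of $J$ and has character
$$\prod_{1\le k\le l\le 2n}\bigl(1-e^{-(\alpha_k+\dots+\alpha_l)}\bigr)^{-1}.$$
The generators of Joseph's augmented Weyl group [J, 3.9] act by $\alpha_l\mapsto\alpha_l-\widetilde c_{kl}\alpha_k$. They are thus the simple reflections of $A_{2n}$, which recovers [J, Lemma 8.2].

Lemma 2 also applies in higher rank. Over $M_2$, an edge with Cartan entry $-1$ unfolds to two disjoint edges, and one with entry $-g$ unfolds to the path displayed above. Hence Joseph's construction gives $B(\infty)$ of type $D_6$ for $H_3$, and of type $E_8$ for $H_4$.

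## 4. The crystal as a cone

Keep the setting of Theorem 1. Put $N=2n+1$ and take $J=(\alpha,\beta,\alpha,\beta,\dots)$. Write
$$x_t=\sum_k x_{k,t}\,q_k,\qquad r^t(x)=\sum_k r_{k,t}\,q_k,$$
where the sums run over $1\le k<N$ with $k\equiv t\pmod 2$. Set $x_{0,t}=x_{N,t}=0$. By (1), $r^t-r^{t+2}=x_t-gx_{t+1}+x_{t+2}$. By (2), this reads
$$r_{k,t}-r_{k,t+2}=x_{k,t}+x_{k,t+2}-x_{k-1,t+1}-x_{k+1,t+1}.\tag{3}$$

A *path* is a sequence of integers $h=(h_0,\dots,h_N)$ with
$$|h_k-h_{k-1}|=1,\qquad h_0\text{ even},\qquad h_0+h_N=N+2.$$
Then $h_k\equiv k\pmod2$. Also $h_k\ge1$, since $2h_k\ge(h_0-k)+(h_N-N+k)=2$.

For $0<k<N$, call $(k,h_k)$ a *valley* if it is a local minimum and a *peak* if it is a local maximum. Define
$$\ell_h(x)=\sum_{\text{valleys}}x_{k,h_k}-\sum_{\text{peaks}}x_{k,h_k}
=\sum_{k=1}^{N-1}\frac{h_{k-1}-2h_k+h_{k+1}}2\,x_{k,h_k}.$$

**Theorem 3.** *The crystal $B_J(\infty)$ is the set*
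$$\Sigma=\{x\in B_J:\ x_t=0\text{ for }t>N,\ \text{ and }\ \ell_h(x)\ge0\text{ for every path }h\}.$$

In particular, the crystal is supported on the $2n+1$ factors used in [J, 7.5].

*Proof.* Raising a valley $(k,t)$ of $h$ to a peak $(k,t+2)$ gives another path $h'$. Conversely, any peak can be lowered. The second formula for $\ell_h$, together with (3), gives
$$\ell_h-\ell_{h'}=r_{k,t}-r_{k,t+2}.\tag{4}$$

*Step 1: $\Sigma$ is stable under $f_k$.* Let $x\in\Sigma$, and suppose $f_k$ increases $x_{k,t}$. This decreases $\ell_h$ only if $h$ has a peak at $(k,t)$, and then by $1$. Lower that peak. Since $t$ is the first maximizer, $r_{k,t}>r_{k,t-2}$, so (4) gives $\ell_h(x)\ge1$. Thus all the path inequalities survive.

It remains to exclude $t>N$. In that case $r_{k,t-2}<r_{k,t}=0$. But $r_{k,s}=x_{k,s}\ge0$ for $s\ge N$, so $t=N+1$. The path $h_l=N+1-|l-k|$ then has a peak at $(k,t)$ and satisfies $\ell_h(x)=-x_{k,N+1}=0$. This contradicts the preceding paragraph.

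Since $b_\infty\in\Sigma$, we obtain $B_J(\infty)\subseteq\Sigma$.

*Step 2: if $x\in\Sigma$ and $\varepsilon_k(x)>0$, then $e_kx\in\Sigma$.* Let $t$ be the last maximizer. Then $t\le N$ and $r_{k,t}>r_{k,t+2}$. By (4), $\ell_h(x)\ge1$ for every path with a valley at $(k,t)$. So decreasing $x_{k,t}$ by $1$ preserves all the path inequalities.

We must also check that $x_{k,t}\ge1$. If $t=N$, then $x_{k,t}=r_{k,t}>0$. If $t<N$, choose integers $1\le a\le k$ and $1\le b\le N-k$ with $a+b=N+1-t$. Starting at $(k,t)$, climb $a$ steps to the left and $b$ steps to the right, and descend thereafter on both sides. The endpoint heights are $t+2a-k$ and $t+2b-N+k$, so this is a path. Its only valley is $(k,t)$, whence $x_{k,t}\ge\ell_h(x)\ge1$.

*Step 3: $\Sigma\subseteq B_J(\infty)$.* Let $x\in\Sigma$ differ from $b_\infty$. Choose $x_{k,t}>0$ with $t$ maximal. Then $r_{k,t}=x_{k,t}>0$, so $e_kx\in\Sigma$ by Step 2.

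The operator $e_k$ lowers the last maximal value of $r_{k,\bullet}$ by $1$, lowers the earlier values by $2$, and fixes the later ones. Hence $f_ke_kx=x$. Induction on the sum of the coordinates finishes the proof. ∎

**The pentagon.** Let $n=2$, and use Joseph's notation $x_j=m_j+n_jg$. Five of the sixteen paths give conditions already implied by nonnegativity and $x_6=0$. The other eleven give exactly the inequalities of [J, Proposition 5.4]. The last column expresses them in the parameters $u,v,s,t,a,a'$ used there.

| $h_0\dots h_5$ | $\ell_h$ | In Joseph's parameters |
|---|---|---|
| 232345 | $n_2-m_3$ | $u$ |
| 234345 | $n_3-n_4$ | $u+t$ |
| 234545 | $m_4-n_5$ | $u+t+a'$ |
| 432323 | $n_2-n_3+m_2$ | $v$ |
| 432343 | $n_2-m_4$ | $v+s$ |
| 434323 | $m_3-n_4+m_2$ | $v+t$ |
| 434343 | $m_3-n_4+n_3-m_4$ | $v+s+t$ |
| 454323 | $m_2-m_5$ | $v+t+a$ |
| 454343 | $n_3-m_4-m_5$ | $v+s+t+a$ |
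| 434543 | $m_3-n_5$ | $v+s+t+a'$ |
| 454543 | $n_4-m_5-n_5$ | $v+s+t+a+a'$ |

## 5. The tiling theorem

Fix any integer $m\ge3$ and put $S(u)=\sin(\pi u/m)$. A *tile* is a triangle congruent to one spanned by three vertices of a fixed regular $m$-gon. Let $\mathbf P_m$ be the multiplicative monoid generated by the chord-to-side ratios $S(t)/S(1)$, for integers $1\le t<m$.

**Theorem 4** ([J, Theorem 8.14]). *For every tile $T$ and every $p\in\mathbf P_m$, the triangle $pT$ can be assembled from tiles by repeatedly joining two polygons along a whole common side.*

Scale the polygon to have circumdiameter $S(1)$. A triangle is then a tile exactly when its angles are multiples of $\pi/m$ and its circumdiameter is $S(1)$. All congruences below are between real numbers, modulo $m\mathbb Z$.

### The lines

For $z\in\mathbb R^2$ and $u\in\mathbb R$, put
$$\nu(u)=\Bigl(\cos\frac{\pi u}m,\ \sin\frac{\pi u}m\Bigr),\qquad F_z(u)=z\cdot\nu(u)-\tfrac14S(3u),\qquad L_u=\{z:F_z(u)=0\}.$$
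Then $L_u$ is a line, and $|F_z(u)|$ is the distance from $z$ to it. Since $F_z(u+m)=-F_z(u)$, we have $L_{u+m}=L_u$.

If $v\not\equiv w$ and $z=L_v\cap L_w$, then
$$F_z(u)=S(u-v)\,S(u-w)\,S(u+v+w)\qquad\text{for all }u.\tag{5}$$
Indeed, the right side expands to
$$\tfrac14\bigl(S(u+2v)+S(u+2w)+S(u-2v-2w)-S(3u)\bigr).$$
So it equals $F_{z'}(u)$ for some point $z'$. It vanishes at $v$ and $w$, so $z'=z$. From (5) we obtain:

$(\ast)$ *If $F_z$ has three pairwise incongruent zeros, then they are simple, they are its only zeros modulo $m$, and their sum is $\equiv0$.*

Now take real numbers $i<j<k<i+m$ with $i+j+k\not\equiv0$. By (5), the distance from $L_i\cap L_j$ to $L_k$ is
$$S(k-i)\,S(k-j)\,|S(i+j+k)|>0.$$
So the three lines bound a triangle $\Delta(i,j,k)$. Its angles, in units of $\pi/m$, are $j-i$, $k-j$ and $i+m-k$. An altitude of a triangle is its circumdiameter times the sines of the two base angles. Hence
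$$\Delta(i,j,k)\text{ has circumdiameter }|S(i+j+k)|.\tag{6}$$

**Lemma 5.** *A point $z$ is interior to $\Delta(i,j,k)$ if and only if $F_z$ has zeros $u,v,w$ with*
$$i<u<j<v<k<w<i+m.$$

*Proof.* The vectors $\nu(i),-\nu(j),\nu(k)$ satisfy a linear relation with positive coefficients:
$$S(k-j)\,\nu(i)+S(k-i)\,(-\nu(j))+S(j-i)\,\nu(k)=0.$$
So they are all inward normals of the triangle, or all outward normals. No point lies beyond all three sides of a triangle. Therefore $z$ is interior exactly when $F_z(i),F_z(j),F_z(k),F_z(i+m)$ strictly alternate in sign.

Alternation gives the three zeros by continuity. Conversely, the three zeros give alternation by $(\ast)$. ∎

### Proof of Theorem 4

By iteration, we may assume $p=S(t)/S(1)$ with $1\le t<m$. Let $T$ have angles $a,b,c$ in units of $\pi/m$. Put
$$i=\frac{t-2a-b}3,\qquad j=i+a,\qquad k=j+b,\qquad \Lambda=i+\mathbb Z.$$
Then $i+j+k=t$, so by (6) the triangle $\Delta=\Delta(i,j,k)$ is congruent to $pT$. The sum of any three elements of $\Lambda$ is an integer.

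Cut $\Delta$ along the $m$ lines $L_\lambda$, $\lambda\in\Lambda$, one at a time. Each cut splits convex polygons into pairs of convex polygons sharing a whole side. It therefore suffices to show that the final pieces are tiles.

Call $\Delta(i',j',k')$ *small* if $i',j',k'\in\Lambda$ and $i'+j'+k'\equiv\pm1$. By (6), small triangles are tiles.

*No cutting line meets the interior of a small triangle.* Take an interior point, with zeros $u,v,w$ as in Lemma 5. Suppose $i'+j'+k'\equiv-1$. The positive numbers
$$u-i',\qquad v-j',\qquad w-k'$$
have sum less than $m$, and the sum is $\equiv1$ by $(\ast)$. So the sum is $1$, and none of the three is an integer. If $i'+j'+k'\equiv1$, the same argument applies to $j'-u$, $k'-v$ and $i'+m-w$. In either case no zero lies in $\Lambda$, so the point lies on no cutting line.

*Every point $z\in\Delta$ off the cutting lines is interior to a small triangle.* By Lemma 5, $F_z$ has zeros $u,v,w$ interlacing $i,j,k,i+m$, and none of them lies in $\Lambda$. Round all three down to $\Lambda$. By $(\ast)$, the total decrease is an integer strictly between $0$ and $3$, so it is $1$ or $2$. If it is $2$, round all three up instead; the total increase is then $1$.

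Either way we obtain $i'<j'<k'<i'+m$ in $\Lambda$ with $i'+j'+k'\equiv\pm1$. These numbers are interlaced by $u,v,w$ if we rounded down, and by $v,w,u+m$ if we rounded up. By Lemma 5, $z$ is interior to the small triangle $\Delta(i',j',k')$.

This triangle is bounded by cutting lines and crossed by none, so it is the piece containing $z$. Every piece is therefore a tile. ∎
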